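\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fs}{\mathfrak{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Homotopy Classes and Rotation Numbers from Morse Diagrams]{The Homotopy Class of a Contact Structure and Rotation Numbers from Morse Diagrams}
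\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Durst, Kegel and Licata computed the Euler class of a contact structure from a Morse diagram of a supporting open book. We compute the entire homotopy class of the plane field from the same diagram, with no restriction on the page, the monodromy, or the Euler class. When the Euler class is torsion, the $d_3$-invariant is given by signed counts on the diagram together with the signature of one explicit quadratic form. In general, for each spin structure we identify a framing of the manifold in which the Pontryagin link of the contact structure is an explicit multicurve on a page. The same data extend the known front formula for the rotation number to rationally null-homologous Legendrian knots, and to all Legendrian knots when the Euler class vanishes.
\end{abstract}


\maketitle

\section{Introduction}

An oriented plane field on a closed oriented $3$-manifold is classified up to homotopy by a two-dimensional invariant, which refines the Euler class, and a three-dimensional invariant \cite{Go98}. For a contact structure, there are formulas for these invariants which start from a surgery diagram \cite{Go98, DGS04, EKO} or from a factorization of the monodromy of an open book into Dehn twists \cite{EO08, DK18}. The \textit{Morse diagrams} of Gay and Licata \cite{GL18} present a contact manifold in a different way, by recording a sequence of handle slides in the page. Durst, Kegel and Licata \cite{DKL} showed how to read the Euler class from such a diagram, as well as the rotation number of a null-homologous Legendrian knot. The Euler class gives no information on a homology sphere, and on no manifold does it determine the homotopy class. For once-punctured torus pages, Brand, Gay and Licata \cite{BGL} translate Morse diagrams into factorizations, to which the earlier formulas apply. This paper computes the complete homotopy class directly from an arbitrary Morse diagram.

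Throughout, $(M,\xi)$ is a closed connected contact $3$-manifold presented by an open book with a compatible Morse structure $(B,\pi,F,V)$, and $\Sigma$ is the page. As in \cite{DKL}, $L_i$ is the link traced by the index $i$ critical points on the pages, and $\cL=L_0\cup -L_1$. Our formulas use two kinds of data, both defined precisely in Section~\ref{sec:back}.

A \textit{weighting} $w$ attaches numbers to the trace curves of the diagram. There are $b_1(\Sigma)$ free choices at the bottom, and these are propagated upward by one addition and one subtraction at each handle slide. Signed counts of weights then give a step function $m_w$ on $B$, a cycle $E_w$ on the page $\Sigma_0$, and a number $\ell(w)$. We call $w$ \textit{balanced} if $m_w$ is constant, which is a system of linear equations.

The level circles of $F$ on the pages sweep out finitely many \textit{regions}. Each region has a \textit{gleam}, which is again a signed count on the diagram. Let $\gl$ be the sum of the gleams. The gleams are also the diagonal coefficients of a quadratic form $Q$, whose signature we denote by $\sigma(Q)$. Set
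\begin{equation}\label{eq:main}
\vartheta(w)=\gl-3\,\sigma(Q)-\ell(w)-2\chi(\Sigma).
\end{equation}

Our first result computes Gompf's invariant $\theta=4d_3$, normalized so that $\theta(S^3,\xi_{\mathrm{std}})=-2$.

\begin{theorem}\label{thm:theta}
The Euler class $e(\xi)$ is torsion if and only if there is a balanced rational weighting. For any such weighting $w$,
\[ \theta(\xi)=\vartheta(w).\]
\end{theorem}

The invariant $\theta$ is undefined when $e(\xi)$ has infinite order. The next theorem needs no hypothesis on $e(\xi)$, and it includes the two-dimensional invariant.

\begin{theorem}\label{thm:complete}
Let $w$ be an integral weighting which is balanced modulo $2$. Then $w$ determines a spin structure $\fs_w$ on $M$, and every spin structure arises in this way. The class of $E_w$ in $H_1(\Sigma_0)$ is even; let $K\subset\Sigma_0$ be a nonempty oriented multicurve with $2[K]=[E_w]$. Then the following hold:
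\begin{enumerate}
\item Up to homotopy, there is a unique framing $\tau$ of $M$ with spin structure $\fs_w$ and Hirzebruch defect $\vartheta(w)$.
\item The Pontryagin link of $\xi$ with respect to $\tau$ is $K$, framed by the page.
\end{enumerate}
In particular, Gompf's two-dimensional invariant is $\Gamma(\xi,\fs_w)=[K]\in H_1(M)$, and the triple $(\fs_w,K,\vartheta(w))$ determines $\xi$ up to homotopy.
\end{theorem}

Since $2[K]=[\cL]$ in $H_1(M)$, the formula for $\Gamma$ refines the identification of $[\cL]$ with the Poincar\'e dual of $e(\xi)$ in \cite[Theorem~1.4]{DKL}. Different open books are compared as follows.

\begin{corollary}\label{cor:compare}
Let $\xi_1,\xi_2$ be contact structures on the oriented manifold $M$, each presented by a Morse diagram. Choose $w_i$ and $K_i$ as in Theorem~\ref{thm:complete} with $\fs_{w_1}=\fs_{w_2}$. Then $n=\frac14\big(\vartheta(w_2)-\vartheta(w_1)\big)$ is an integer. The plane fields $\xi_1$ and $\xi_2$ are homotopic if and only if $K_2$ is framed cobordant to $K_1$ with $n$ right-handed twists added to its framing.
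\end{corollary}

If both contact structures are overtwisted, this is a criterion for isotopy \cite{El89}.

Weightings also compute rotation numbers. Let $\Lambda$ be an oriented Legendrian link with generic front $\cF(\Lambda)$, having $D$ down cusps and $U$ up cusps. Let $w\bullet\cF(\Lambda)$ be the sum of the weights of the curves crossed by the front, with positive sign for crossings from left to right. Let $\lk(B,\Lambda)$ be the signed number of times the front crosses $\{t=0\}$. For a rational $2$-chain $H$ with $\partial H=\Lambda$, write $\rot_H(\Lambda)$ for the value on $H$ of the Euler class of $\xi$ relative to $T\Lambda$. This includes the classical rotation number and the rational one of \cite{BE12}.

\begin{theorem}\label{thm:rot}
For every rational weighting $w$ and every $H$ as above,
\[ \rot_H(\Lambda)=\frac12[D-U]+w\bullet\cF(\Lambda)+\lk(B,\Lambda)+H\bullet E_w.\]
If $w$ is balanced, with $m_w\equiv m$, the right side is
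\begin{equation}\label{eq:rot}
\frac12[D-U]+w\bullet\cF(\Lambda)+(1+m)\lk(B,\Lambda).
\end{equation}
Balanced integral weightings correspond bijectively to homotopy classes of trivializations of $\xi$. For such a weighting, \eqref{eq:rot} is the rotation number of an arbitrary Legendrian link in the corresponding trivialization.
\end{theorem}

Thus, when $e(\xi)$ is torsion, a single weighting replaces the Seifert surfaces and auxiliary links of \cite[Theorems~1.1 and~1.3]{DKL} for all knots at once.

The proofs draw on several earlier ideas. From \cite{DKL} we take the use of $V$ as a section of $\xi$. An integral weighting amounts to a framing of the page, and $[E_w]$ measures how the monodromy changes this framing. This is the winding number cocycle of Chillingworth \cite{Ch72}, which Ito and Kawamuro used to compute self-linking numbers in open books \cite{IK14}. Gleams are due to Turaev \cite{Tu94}. The $4$-manifold in Section~\ref{sec:stein} is the one which Costantino and Thurston associate to a generic map to the plane \cite{CT08}; see also \cite{Co} for Chern classes in terms of gleams and \cite{Sa17} for a signature invariant of such maps. Lescop interpreted $\theta$ as a Pontryagin number \cite{Le15}, and a trace minus three times a signature appears in the framing correction for surgery diagrams \cite{FG91}. The main new step is Proposition~\ref{prop:cs}, which evaluates the Pontryagin number of a Morse structure by means of reflections of its singular level curves.

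\section{Background and conventions}\label{sec:back}

\subsection{Morse diagrams}

We recall what we need from \cite{GL18}. The pages $\Sigma_t$ are indexed by $t\in\R/\Z$. The function $F\le 0$ vanishes exactly on $B$. On the interior of each page it is Morse, with one minimum $c_0$, no maxima, and $k=1-\chi(\Sigma)$ saddles. The vector field $V$ is tangent both to the pages and to $\xi$, and it is gradient-like on each page. Near $B$ there are polar coordinates $(\rho,t)$ on the meridian discs and a coordinate $x\in\R/\Z$ along $B$, in which $F=-\rho^2$, $V=-\frac{\rho}{2}\partial_\rho$, and $\xi$ is independent of $x$. As a section of $\xi$, the field $V$ vanishes transversely along the oriented link
\[ \cZ=B\cup\cL.\]
Hence $[\cL]=[\cZ]$ is Poincar\'e dual to $e(\xi)$, with integer coefficients.

The two flowlines leaving a saddle end on $B$, and their endpoints draw a pair of \textit{trace curves} on the tori $B\times \R/\Z$. This is the Morse diagram. We draw it with $x$ increasing to the right, along the orientation of $B$, and with $t$ increasing upward. The \textit{left edge} of a torus is $\{x=0\}$. We also write $\partial_x$ for the direction along level curves which the flow of $V$ carries to the orientation of $B$. Then $(\partial_t,V,\partial_x)$ is a positive frame. We use $\bullet$ for intersection numbers.

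We add two auxiliary choices to the diagram. The first is a generic closed family of flowlines leaving $c_0$, one on each page. Their endpoints draw the \textit{base curve}. This can be any closed curve on the diagram which is monotone in $t$ and teleports whenever it meets a trace curve. By a \textit{strand} we mean a trace curve or the base curve. For a strand $p$ we write $\gamma_p$ for its flowline, and for a trace curve $p$ we write $\bar p$ for its partner. At a \textit{slide}, a strand $p$, possibly the base curve, runs into a trace curve $q$ and reappears on the opposite side of $\bar q$. The sign of the slide is $\varepsilon=+1$ if $p$ arrives from the left and $\varepsilon=-1$ otherwise.

The second choice is the order of the saddles by their values under $F$. Generically, this changes only by finitely many \textit{exchanges} of consecutive saddles. At a slide, the critical point of $p$ must be lower than that of $q$. The diagram does not record the order, but any choice subject to this condition is realized by a function for which the same $V$ is gradient-like. Indeed, saddles which are not joined by a flowline can be reordered \cite[Section~4]{Mi65}, and the functions for which $V$ is gradient-like form a convex set. For instance, before each slide of a trace curve one may make its saddle the lowest. Slides, exchanges, and crossings of the left edges are assumed to occur at distinct nonzero values of $t$.

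\subsection{Weightings}

Cut the diagram open along $\{t=0\}$.

\begin{defn}
A \textit{weighting} with coefficients in $\Z$, $\Q$ or $\Z/2$ assigns weight $1$ to the base curve and weights satisfying $w(p)+w(\bar p)=-1$ to the trace curves. The weights are constant in $t$, except that when $p$ slides into $q$, we add $w(p)$ to $w(q)$ and subtract it from $w(\bar q)$.
\end{defn}

The strands meet the bottom and the top of the diagram in the same $2k+1$ points. For such a point $p$, let $w_0(p)$ and $w_1(p)$ be the weights found there at the bottom and at the top. For any other $x\in B$, let $m_w(x)$ be the sum of the weights of the strands crossing the vertical line at $x$, with positive sign for rightward crossings. The weights are conserved at each trivalent point, so $m_w$ is a step function, which jumps by $w_0(p)-w_1(p)$ at $p$. Let $\overline m_w(p)$ be the average of its one-sided limits at $p$. Define
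\begin{align}
E_w&=m_w\cdot B+\sum_p\big(w_0(p)-w_1(p)\big)\gamma_p,\label{eq:E}\\
\ell(w)&=\frac12\sum_{\text{slides}}\varepsilon\, w(\text{sliding strand})+\sum_p w_0(p)\,\overline m_w(p).\label{eq:ell}
\end{align}
Here $E_w$ is a $1$-cycle on $\Sigma_0$, supported on $B$ and the co-cores. The weighting is \textit{balanced} if $m_w$ takes a single value on all of $B$.

An integral weighting defines a vector field $V_w$ without zeros on a page just above $\Sigma_0$: insert $w_0(p)$ clockwise turns into $V$ as $\gamma_p$ is crossed from left to right. This cancels the index of each critical point. Since $H_1(\Sigma)\to H_1(M)$ is onto, at most one spin structure on $M$ restricts to the one induced by $V_w$. When it exists, we call it $\fs_w$.

\subsection{Gleams}\label{sec:gleams}

To follow a level circle of $F|_{\Sigma_t}$ on the diagram, run to the right at height $t$ and teleport at the trace curves of all saddles above the given level. This makes everything in the present subsection visible on the diagram.

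Remove from a generic page the level components which contain critical points. What remains is a union of annuli. Each annulus has a critical point at the bottom, and either a saddle or a component of $B$ at the top. Its set $A$ of \textit{lower marks} consists of the flowlines in it which leave the bottom saddle, or of the base flowline if the bottom is $c_0$. Its set $C$ of \textit{upper marks} consists of the flowlines in it which arrive at the top saddle, or of the flowline which arrives at the left edge if the top lies on $B$. Each set has one or two elements, and we view them as points on a level circle.

An exchange is a \textit{vertex} if the two saddles lie on the same level component. At a vertex, the annuli running between the two saddles die and new ones are born. The other annuli persist, although one of the two saddles may replace the other at an end. A \textit{region} is an annulus followed through its entire life, which may be periodic.

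For three distinct points on an oriented circle, let $\ori(a,b,c)=\pm1$ according to whether their cyclic order is positive or negative. For three disjoint finite sets, let $\ori$ be the average over all triples.

\begin{defn}\label{def:gleam}
The \textit{gleam} $\gl(R)$ of a region $R$ is the sum of the following terms:
\begin{enumerate}
\item $\pm 1/(|A||C|)$ whenever a lower mark passes an upper mark, with positive sign if it passes rightward;
\item $\frac12\ori(A,C,A')$ whenever the lower marks change from $A$ to $A'$ at a vertex;
\item $-\frac12\ori(C,A,C')$ whenever the upper marks change from $C$ to $C'$ at a vertex.
\end{enumerate}
We set $\gl=\sum_R\gl(R)$.
\end{defn}

Terms of the first kind occur only at slides and at crossings of a left edge.

The level component at a vertex is either a chain of three circles or a union of four arcs joining the two saddles. In the second case we call the vertex \textit{double}. Draw the two critical values in the $(t,F)$-plane, with $t$ horizontal, so that they cut a neighborhood of their crossing into four quadrants. At a double vertex, the level component resolves into one circle over two opposite quadrants, and into two circles over each of the others. Pick a quadrant with one circle. Let $R_1,R_2$ be the regions over the quadrant preceding it in counterclockwise order, and let $R_1',R_2'$ be those over the quadrant following it. The circles of these four regions each follow two consecutive arcs of the single circle. Number the regions so that they appear along it in the cyclic order $R_1,R_1',R_2,R_2'$.

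\begin{defn}\label{def:Q}
A \textit{flow} assigns a real number $z_R$ to each region. It must vanish on the region adjacent to $c_0$, and at each saddle the values just below must have the same sum as the values just above. The quadratic form $Q$ on the space of flows is
\[ Q(z)=\sum_R\gl(R)\,z_R^2+\frac12\sum_{\text{double vertices}}(z_{R_1}-z_{R_2})(z_{R_1'}-z_{R_2'}).\]
\end{defn}

\subsection{Homotopy invariants}\label{sec:inv}

A framing $\tau$ of $TM$ turns the positive normal of $\xi$ into a map $M\to S^2$. The preimage of a regular value is the \textit{Pontryagin link}, and for fixed $\tau$ its framed cobordism class is a complete homotopy invariant of $\xi$. Its homology class depends only on the spin structure $\fs$ of $\tau$ and is denoted $\Gamma(\xi,\fs)$. If $e(\xi)$ is torsion, then
\[\theta(\xi)=c_1^2(W)-2\chi(W)-3\sigma(W),\]
where $W$ is any almost complex $4$-manifold whose boundary is $M$ with complex tangencies $\xi$; such a $W$ always exists. See \cite[Section~4]{Go98} for these facts. The \textit{Hirzebruch defect} of a framing is $h(\tau)=p_1(W,\tau)-3\sigma(W)$, for any compact oriented $W$ with $\partial W=M$. It maps the homotopy classes of framings with a given spin structure bijectively onto a coset of $4\Z$ in $\Z$ \cite[Section~2]{KM99}.

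We treat $\theta$ and $h$ together by means of the Chern--Simons invariant. Extend a connection $\nabla$ on $\R\oplus TM=TW|_M$ over $W$, with curvature $\Omega$, and put
\[ \cs(\nabla)=\int_W p_1-3\sigma(W),\qquad p_1=-\frac{1}{8\pi^2}\tr(\Omega\wedge\Omega).\]
By the signature theorem and Novikov additivity, this real number does not depend on $W$ or on the extension. Connections on $TM$ or on $\xi$ are stabilized by trivial connections. We use four standard properties.

\begin{enumerate}
\item[(C1)] If $\nabla$ is preserved by an orientation-reversing diffeomorphism, then $\cs(\nabla)=0$.

\item[(C2)] For a path of connections $\nabla_s$, we have $\cs(\nabla_1)-\cs(\nabla_0)=\int_{[0,1]\times M}p_1$. The integrand vanishes wherever the path is constant, consists of flat connections, or is pulled back from a surface.

\item[(C3)] Let $\nabla_0$ and $\nabla_1=\nabla_0-2\pi i\beta$ be unitary connections on $\xi$, with Euler forms $e_0$ and $e_1=e_0+d\beta$. Then
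\[\cs(\nabla_1)-\cs(\nabla_0)=\int_M\beta\wedge(e_0+e_1).\]

\item[(C4)] If a framing $\tau$ is parallel, then $\cs(\nabla)=h(\tau)$. If $\nabla$ is a flat unitary connection on $\xi$, then $\cs(\nabla)=\theta(\xi)$.
\end{enumerate}

Property (C3) follows from (C2) because $p_1=e^2$ for plane bundles. For the last assertion of (C4), extend $\nabla$ to a unitary connection on an almost complex $W$, so that $p_1=c_1^2-2c_2$ as forms. The form $c_1$ vanishes on $M$, so $c_1^2$ integrates to $c_1^2(W)$. The outward normal is parallel, so $c_2$ integrates to $\chi(W)$.

\section{Computing the homotopy class and the rotation number}\label{sec:proofs}

In this section we prove the results of the introduction, assuming two computations which are carried out in Sections~\ref{sec:linking} and~\ref{sec:stein}.

\subsection{The chain of a weighting}

As $t$ runs from $0$ to $1$, each flowline $\gamma_p$ sweeps out a sheet, which we orient by $(\partial_t,V)$. Let $Z_w$ be the sum of these sheets with multiplicities $w$.

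\begin{lemma}\label{lem:chain}
Fix coefficients in $\Z$, $\Q$ or $\Z/2$.
\begin{enumerate}
\item $\partial Z_w=\cL-E_w$.
\item $[E_w]=0\in H_1(\Sigma_0)$ if and only if $w$ is balanced.
\item Balanced weightings exist if and only if $[\cL]=0\in H_1(M)$. In that case they form an affine space over $H_2(M)$, the difference of $w$ and $w'$ being the class determined by $Z_w-Z_{w'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $p$ slides into $q$, the flowline $\gamma_p$ breaks at a saddle, and its upper part jumps from $\gamma_q$ to $\gamma_{\bar q}$. The change in $w(q)$ and $w(\bar q)$ cancels this jump, so $Z_w$ acquires no boundary there. The critical points contribute $L_0-L_1$ to $\partial Z_w$. The edges of the sheets on $B$ and on $\Sigma_0$ contribute $-E_w$. This proves (1).

The page is obtained from the union of $B$ and the co-cores by attaching one $2$-cell, whose boundary is the cycle $B$. Hence $E_w$ bounds in the page exactly when it is a multiple of $B$, which proves (2).

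We have $H_2(M,\Sigma_0)\cong H_2(\Sigma\times I,\partial(\Sigma\times I))\cong H_1(\Sigma,\partial\Sigma)$, and the last group has the co-cores as a basis. This isomorphism takes $Z_w-Z_{w'}$, up to sign, to $\sum_p(w_0(p)-w_0'(p))\gamma_p$. So the weightings form an affine space over $H_2(M,\Sigma_0)$. Now (3) follows from (1), (2), and the exact sequence
\[0\to H_2(M)\to H_2(M,\Sigma_0)\to H_1(\Sigma_0)\to H_1(M).\qedhere\]
\end{proof}

\subsection{The connection of a Morse structure}\label{sec:conn}

The field $V$ lies in both $\xi$ and the tangent planes of the pages, and away from $B$ a monodromy vector field is positively transverse to both. Interpolating defining forms therefore homotopes $\xi$, through plane fields containing $V$, to a plane field which is tangent to the pages outside a thin tube around $B$ and independent of $x$ inside it. When computing homotopy invariants, we replace $\xi$ by this plane field.

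After a deformation of $(F,V)$ near $\cL$, which changes the diagram only by an isotopy, there are charts $(u,v,t)$ along $\cL$ in which
\[ F=c(t)+u^2\pm v^2,\qquad V=u\,\partial_u\pm v\,\partial_v.\]
Along $L_0$ we take the base flowline to be the positive $u$-axis. Along $L_1$, the coordinates $(u,v)$ may be defined only up to a common sign.

Let $\nabla^V$ be a unitary connection on $\xi$ for which $V/|V|$ is parallel outside thin tubes around $\cZ$. Inside the tubes, we require it to be pulled back from a meridian disc, in the coordinates $(u,v,t)$ or $(\rho,t,x)$, and along $\cL$ to be invariant under sign changes of $u$ and $v$. Its Euler form $e_0$ is then a Thom form of $\cZ$ pulled back from these discs.

\begin{proposition}\label{prop:cs}
$\cs(\nabla^V)=\gl-3\sigma(Q)$.
\end{proposition}

The coordinates define a push-off $\cZ'=B'+\cL'$ lying just outside the tubes. We take $B'$ on a page $\Sigma_\epsilon$ just above $\Sigma_0$. We push $L_0$ off alongside the base flowline. For $L_1$ we take the two push-offs along the descending flowlines, each with multiplicity $\frac12$.

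Now let $w$ be a rational weighting. Let $K\subset\Sigma_0\setminus\cZ$ be a possibly empty oriented multicurve with $2[K]=[E_w]$ in $H_1(\Sigma_0;\Q)$, and let $K'$ be its copy on $\Sigma_\epsilon$. There is a $2$-chain $S$ in $\Sigma_0$ with $\partial S=E_w-2K$, and $S$ is integral if $w$ is. Put
\begin{equation}\label{eq:Z}
Z=Z_w+\Sigma_0+S,\qquad\text{so that}\qquad \partial Z=\cZ-2K.
\end{equation}

\begin{lemma}\label{lem:link}
$Z\bullet(\cZ'+2K')=\ell(w)+2\chi(\Sigma)$.
\end{lemma}

We prove Lemma~\ref{lem:link} in Section~\ref{sec:linking} and Proposition~\ref{prop:cs} in Section~\ref{sec:stein}. They combine as follows.

\begin{lemma}\label{lem:modify}
Frame $K$ by the page framing with a total of $n$ right-handed twists added, and let $e_1$ be twice a Thom form of $K$, pulled back from the meridian discs by this framing. Then $\xi$ has a unitary connection $\nabla'$ with Euler form $e_1$ and
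\[\cs(\nabla')=\vartheta(w)+4n.\]
If $w$ is integral, then $\nabla'$ has a parallel unit section $V'$ outside the tube around $K$, and $V$ winds $Z\bullet\gamma$ times relative to $V'$ along any loop $\gamma$ outside the tubes.
\end{lemma}

\begin{proof}
Outside the tubes around $\cZ\cup K$, choose a closed $1$-form $\beta$ with $\int_\gamma\beta=-Z\bullet\gamma$ for all loops $\gamma$. By \eqref{eq:Z}, its period is $-1$ on the meridians of $\cZ$ and $2$ on those of $K$. It therefore extends over $M$ with $d\beta=e_1-e_0$. Let $\nabla'=\nabla^V-2\pi i\beta$, whose Euler form is $e_1$.

In each tube, $d\beta$ is pulled back from the disc, so $\beta$ has the same integral along all parallels of the core. Thus $\int_M\beta\wedge e_0=-Z\bullet\cZ'$. The push-off of $K$ along its framing is $K'$ plus $n$ meridians, so $\int_M\beta\wedge e_1=-Z\bullet 2K'+4n$. Property (C3), Proposition~\ref{prop:cs} and Lemma~\ref{lem:link} now give the value of $\cs(\nabla')$.

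If $w$ is integral, $\beta$ has integral periods. The flat connection $\nabla'$ on the complement of the tube around $K$ then has trivial holonomy, and outside all the tubes a parallel section is $V'=\exp(2\pi i\int\beta)\,V/|V|$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
The first assertion is Lemma~\ref{lem:chain}(3) with rational coefficients. If $w$ is balanced, apply Lemma~\ref{lem:modify} with $K$ empty and $n=0$. The connection $\nabla'$ is flat, so $\theta(\xi)=\cs(\nabla')=\vartheta(w)$ by (C4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete} and Corollary~\ref{cor:compare}]
By Lemma~\ref{lem:chain}(2) with coefficients in $\Z/2$, the class $[E_w]$ is even. Apply Lemma~\ref{lem:modify} with any $n$, and let $T$ be a positive normal vector field of $\xi$. Then $(T,V',iV')$ is a parallel frame outside the tube around $K$.

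Identify each component of the tube with $D^2\times S^1$ by the chosen framing. The curvature of $\nabla'$ is pulled back from $D^2$, and the holonomy along the circles in $\partial D^2\times S^1$ is trivial. So parallel transport in the $S^1$-direction identifies $(\xi,\nabla',V')$ with a pull-back from $D^2$. The section $V'$ winds twice around $\partial D^2$, so the frame extends over $D^2$. Pulling this extension back to the tube gives a framing $\tau_n$ of $M$.

The connection which makes $\tau_n$ parallel agrees with $\nabla'$ outside the tube, and inside both are pulled back from $D^2$. By (C2) and (C4),
\[h(\tau_n)=\vartheta(w)+4n.\]
In the framing $\tau_n$, the map $T\colon M\to S^2$ is constant outside the tube. Inside, it factors through a map $D^2/\partial D^2\to S^2$. This map has degree $1$, because it pulls $TS^2$ back to a bundle of relative Euler number $2$. Hence the Pontryagin link is $K$ with the chosen framing.

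On a page slightly above the tube, $V'$ is homotopic to $V_w$. So $\fs_w$ exists and is the spin structure of every $\tau_n$. Taking $n=0$ proves (1) and (2), with uniqueness coming from Section~\ref{sec:inv}.

Since $e(\xi)$ reduces to $w_2(M)=0$, Lemma~\ref{lem:chain}(3) shows that the balanced weightings over $\Z/2$ form a nonempty affine space over $H_2(M;\Z/2)$. Each lifts to an integral weighting. Changing $w$ by a class in $H_2(M;\Z/2)$ changes $Z$ by that class, and hence changes $\fs_w$ by its Poincar\'e dual. Thus every spin structure occurs.

In the corollary, $\vartheta(w_1)$ and $\vartheta(w_2)$ are defects of framings with the same spin structure, so $n$ is an integer. The framing $\tau_n$ built from $w_1$ is homotopic to the framing $\tau_0$ built from $w_2$. It remains only to compare the two Pontryagin links in this common framing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rot}]
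The cusps are the points where $\Lambda$ is tangent to $V$, and $T\Lambda$ winds $\frac12[D-U]$ times relative to $V$; see the proof of \cite[Theorem~1.1]{DKL}. Counting the zeros of $V$ on $H$ gives
\[\rot_H(\Lambda)=\tfrac12[D-U]+H\bullet B+H\bullet\cL.\]
By the symmetry of linking and Lemma~\ref{lem:chain}(1), we have $H\bullet B=\Sigma_0\bullet\Lambda=\lk(B,\Lambda)$ and $H\bullet(\cL-E_w)=Z_w\bullet\Lambda$. The link $\Lambda$ meets the sheet of $p$ exactly where its front crosses $p$, so $Z_w\bullet\Lambda=w\bullet\cF(\Lambda)$. This proves the first formula. If $w$ is balanced, then $E_w=mB$, which gives \eqref{eq:rot}.

If $w$ is balanced and integral, Lemma~\ref{lem:modify} with $K$ empty gives a trivialization $V'$ of $\xi$, and $Z=Z_w+(1+m)\Sigma_0$. The winding of $T\Lambda$ relative to $V'$ is $\frac12[D-U]+Z\bullet\Lambda$, which is \eqref{eq:rot}. The map $w\mapsto V'$ is a map of affine spaces over $H_2(M)\cong H^1(M)$, so it is a bijection. By Lemma~\ref{lem:chain}(3), the two spaces are empty in the same cases.
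\end{proof}

\subsection{Examples}

\begin{example}[Boundary twists]\label{ex:bdry}
Let all strands on the $i$th torus wind $n_i$ times to the right, with no slides or exchanges. The monodromy is then a product of $n_i$ right-handed twists about each boundary component $B_i$. The region adjacent to $B_i$ has gleam $n_i$, and the other gleams vanish. So $\sigma(Q)$ is the signature of $\sum n_iz_i^2$ on $\{\sum z_i=0\}$. Let $W_i$ be the total weight on $B_i$, so that $\sum W_i=\chi(\Sigma)$. Then $m_w=n_iW_i$ on $B_i$, and
\[\vartheta(w)=\sum_i n_i(1-W_i^2)-3\sigma(Q)-2\chi(\Sigma).\]
For an annulus with $n$ twists this gives $\theta=n-3\sgn(n)$. In particular, the signature cannot be replaced by a count which is additive under stacking diagrams.

For a pair of pants with twists $(2,2,-1)$ there is no balanced weighting, so $e(\xi)$ has infinite order. Here $\sigma(Q)=1$. A weighting with $(W_1,W_2,W_3)=(-1,0,0)$ is balanced modulo $2$, and $E_w=-2B_1$. Thus, in the framing with spin structure $\fs_w$ and defect $\vartheta(w)=0$, the Pontryagin link is a page-framed parallel of $-B_1$.
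\end{example}

\begin{example}[Once-punctured torus pages]\label{ex:torus}
Place trace curves $p_0,\dots,p_3$ at $x=\frac18,\frac38,\frac58,\frac78$, with $\bar p_0=p_2$ and $\bar p_1=p_3$. Place a vertical base curve at $x=\frac1{16}$, and start with the saddle of $p_1$ lower. Sliding $p_1$ once across the other pair performs a Dehn twist $T_a^{\pm1}$. After an exchange, sliding $p_2$ performs a twist $T_b^{\pm 1}$ about a dual curve. Alternating in this way presents $T_a^{n_1}T_b^{n_2}\cdots T_b^{n_{2j}}$.

The weighting with $w(p_1)=w(p_2)=0$ is balanced and has $\ell(w)=0$. Every exchange is a double vertex, and the terms of types (2) and (3) in Definition~\ref{def:gleam} cancel in pairs. During the $i$th stage, let $z_i$ be the value of a flow on the annulus between the saddles whose circle passes through $x=\frac14$. With indices modulo $2j$,
\[ Q(z)=\sum_i n_iz_i^2+2\sum_i(-1)^{i+1}z_iz_{i+1},\qquad \theta=\sum_i n_i-3\sigma(Q)+2.\]
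The two trefoils $(T_aT_b)^{\pm1}$ give $\theta=-2$ and $\theta=6$, and the figure-eight knot $T_aT_b^{-1}$ gives $\theta=2$. For $(T_aT_b)^5$, the eigenvalues of $Q$ are $1+2\cos(\frac{(2i+1)\pi}{10})$ for $0\le i\le 9$. Hence $\sigma(Q)=2$ and $\theta=6$, the value computed from the $E_8$ filling of the Poincar\'e sphere.
\end{example}

\begin{example}[A quarter turn]
Start as in Example~\ref{ex:torus}, perform one exchange, and translate all strands by $\frac14$. Then move the base curve rightward to its initial position, through one slide. The monodromy is $T_aT_bT_a$. The top and bottom regions each have gleam $-\frac14+\frac12$, and $Q=2z^2$. The initial weights $(-1,0,0,-1)$ give $m_w\equiv0$ and $\ell(w)=\frac12$. Thus $\theta=\frac12-3-\frac12+2=-1$, the value for the tight $\R P^3$.
\end{example}

\section{Linking and intersection numbers}\label{sec:linking}

We now carry out the first of the two deferred computations.

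\begin{proof}[Proof of Lemma~\ref{lem:link}]
The curves $B'$ and $K'$ miss $\Sigma_0$, so by \eqref{eq:Z} we must add
\[ Z_w\bullet B',\qquad \Sigma_0\bullet\cL',\qquad Z_w\bullet\cL',\qquad S\bullet\cL'+Z_w\bullet 2K'.\]
The first term is the sum of the weights of all strands, which is $1-k=\chi(\Sigma)$. The second also equals $1-k$.

For the third term, note that the push-off of $L_0$ misses all the sheets. A push-off of $L_1$ lies on a descending flowline of a saddle, so it meets the sheet of $p$ exactly when $\gamma_p$ runs into that saddle. Thus each slide contributes one intersection point, on one of the two push-offs. Measuring motion relative to the push-off, the sheet is spanned there by $(\partial_t+\varepsilon\lambda\partial_x,V)$ for some $\lambda>0$, and the push-off is spanned by $\partial_t$. The intersection sign is therefore $-\varepsilon$. Each push-off has multiplicity $-\frac12$ in $\cL'$, so
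\[ Z_w\bullet\cL'=\frac12\sum_{\text{slides}}\varepsilon\,w(\text{sliding strand}).\]

The last term can be computed in the page. Let $\nu$ be the multiplicity function of $S$. Since $\partial S=E_w-2K$, it equals $m_w$ just inside $B$, and it jumps only across $K$ and the co-cores. For a critical point $c$, let $\overline\nu(c)$ be the value of $\nu$ at its push-off, averaged over the two push-offs if $c$ is a saddle. Follow $\nu$ along the two sides of $\gamma_p$, from its critical point $c_p$ to $B$, and average. This gives
\[\gamma_p\bullet 2K=\overline m_w(p)-\overline\nu(c_p).\]
Multiply by $w_0(p)$ and sum over $p$. The left side becomes $Z_w\bullet2K'$. The weights add up to $1$ at $c_0$ and to $-1$ at each saddle, so $\sum_p w_0(p)\overline\nu(c_p)=S\bullet\cL'$. Hence
\[S\bullet\cL'+Z_w\bullet2K'=\sum_pw_0(p)\,\overline m_w(p).\]
The four terms add up to $\ell(w)+2\chi(\Sigma)$.
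\end{proof}

\begin{remark}
If $w$ is balanced, the proof shows that $\ell(w)$ is the rational linking number of $\cL$ with $\cL'$, and Theorem~\ref{thm:theta} reads
\[\theta(\xi)=\gl-3\sigma(Q)-\lk(\cZ,\cZ').\]
So the link which represents the Euler class in \cite{DKL} enters the three-dimensional invariant through its self-linking.
\end{remark}

\section{The Stein factorization}\label{sec:stein}

This section proves Proposition~\ref{prop:cs}. The map $G=\sqrt{-F}\,e^{2\pi it}\colon M\to\C$ is smooth, has critical set $\cL$, and has $B$ as a regular fiber. Let $\Pi\colon M\to P$ be its Stein factorization, which collapses each component of each fiber to a point. The \textit{singular graph} $\Pi(\cL)$ has the vertices of Section~\ref{sec:gleams} as its vertices, and the components of its complement are the regions. We orient the regions by $(\partial_t,\partial_F)$. Over each region, $\Pi$ is a circle bundle whose fibers are oriented by $\partial_x$.

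We will fill these circles with discs to obtain a $4$-manifold bounded by $M$. Near the singular graph there are orientation-reversing symmetries, which force the local contributions to $p_1$ to vanish.

\subsection{Reflections}

\begin{lemma}\label{lem:refl}
There are a length element on the fibers of $G$ and smooth involutions, called reflections, defined over a neighborhood of the singular graph. They preserve $G$ and length, reverse the orientation of $M$, and act in each chart by changing the sign of $u$ or of $v$. More precisely:
\begin{enumerate}
\item Away from the double vertices there is one reflection $r$, which maps each level circle to itself. Near $L_0$ it fixes the base flowline.
\item Near a double vertex there are two commuting reflections $r_1,r_2$. The first interchanges $R_1$ with $R_2$, the second interchanges $R_1'$ with $R_2'$, and each maps the remaining level circles to themselves. Along each edge leaving the vertex, $r$ is one of $r_1,r_2$.
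\end{enumerate}
\end{lemma}

\begin{proof}
Near $L_0$, take $v\mapsto-v$. Choose a length element which is Euclidean in small round charts about $\cL$. Rescale it outside the charts so that, in the fibers near each vertex, all arcs running from one of the two charts to the other have equal length. If reflections of the charts permute the ends of the outside arcs consistently, they extend uniquely over these arcs by arclength, and the extension is smooth.

The four branches of the level curve at a saddle are oriented alternately inward and outward. Each of the two chart reflections matches the inward branches with the outward ones, and they realize the two possible matchings. There are three cases.

If a level component contains one saddle, it is a figure eight. Exactly one chart reflection maps each loop to itself, and this defines $r$.

If it is a chain of three circles, use at each saddle the reflection which maps the outer loop to itself. Both reflections interchange the two arcs of the middle circle, so they extend. The extension preserves all nearby level circles and agrees with $r$ along the adjacent edges.

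At a double vertex, let the arcs $a_1,a_2$ run from the first saddle to the second, and let $a_3,a_4$ run back. At either saddle, the two chart reflections induce the permutations $(13)(24)$ and $(14)(23)$. Each permutation therefore gives a reflection, and the two commute. The circles over one two-circle quadrant are $a_1a_3$ and $a_2a_4$, and those over the other are $a_1a_4$ and $a_2a_3$. Each reflection preserves the circles of one pair and interchanges those of the other. Each edge at the vertex borders one of these two quadrants, and there $r$ is the reflection which preserves its circles.
\end{proof}

Objects which are chosen from a convex set, such as connections, can now be made compatible with all the reflections. One averages first over the group $\langle r_1,r_2\rangle$ near the double vertices, and then extends and averages over $r$ along the rest of the graph. We use this procedure several times.

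Normalized arclength makes the circle bundle over each region a principal $\R/\Z$-bundle; near $B$ we take arclength to be $x$. Choose a connection form $\alpha$ which equals $dx$ near $B$ and is negated by every reflection. Define the Euler form $\eta$ on the regions by $\Pi^*\eta=-d\alpha$. Near each boundary point of a region, some reflection preserves its fibers, so $\eta$ vanishes there.

\begin{lemma}\label{lem:gleam}
For every region $R$, we have $\int_R\eta=\gl(R)$.
\end{lemma}

\begin{proof}
For distinct points $c,a$ of a fiber, let $\delta(c,a)=\{a-c\}-\frac12$, where the braces denote the fractional part. Extend $\delta$ to disjoint finite sets by averaging. It is antisymmetric, it vanishes on two sets which are preserved by a common reflection, and
\begin{equation}\label{eq:cocycle}
\delta(a,b)+\delta(b,c)+\delta(c,a)=-\tfrac12\ori(a,b,c).
\end{equation}

Between the events listed in Definition~\ref{def:gleam}, the marks $A$ and $C$ are disjoint multisections over $R$. Write $A^*\alpha$ and $C^*\alpha$ for the averaged pull-backs of $\alpha$. Both have exterior derivative $-\eta$, and
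\[d\,\delta(C,A)=A^*\alpha-C^*\alpha.\]
Near the lower boundary of $R$, the marks $A$ lie on the axes of a chart and are preserved by a reflection, so $A^*\alpha=0$. Likewise $C^*\alpha=0$ near the upper boundary; near $B$ this holds because $\alpha=dx$.

Follow the annulus of $R$ through its life, and let $[y_-,y_+]$ be the corresponding interval in $R$ at time $t$, slightly shortened at both ends. Put
\[\Phi(t)=\delta(C,A)(y_-)-\int_{y_-}^{y_+}C^*\alpha=\delta(C,A)(y_+)-\int_{y_-}^{y_+}A^*\alpha.\]
This does not depend on how the interval is shortened. By Stokes' theorem, between events $\Phi$ increases by the integral of $\eta$ over the part of $R$ swept out. Just after a birth and just before a death, one reflection preserves both $A$ and $C$, so $\Phi=0$. If the annulus is never born, $\Phi$ is periodic. In either case, $\int_R\eta$ is minus the sum of the jumps of $\Phi$.

When a lower mark passes an upper mark rightward or leftward, $\Phi$ jumps by $-1/(|A||C|)$ or $+1/(|A||C|)$, respectively. When $A$ changes to $A'$, one reflection preserves both sets, so $\delta(A,A')=0$ at $y_-$. By the first expression for $\Phi$ and \eqref{eq:cocycle}, the jump is
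\[\delta(C,A')-\delta(C,A)=-\tfrac12\ori(A,C,A').\]
When $C$ changes to $C'$, the second expression gives the jump $\frac12\ori(C,A,C')$ in the same way. These are the negatives of the terms in Definition~\ref{def:gleam}.
\end{proof}

\subsection{The four-manifold}

We recall the construction of \cite[Section~2]{CT08}. Truncate the regions slightly, compatibly with the reflections. To the inner boundary of a collar $M\times I$, attach the disc bundles associated with the circle bundles over the truncated regions. Along an edge of the singular graph, the new boundary is a bundle of $2$-spheres, each a pair of pants or a disc with its boundary capped off. Fill these spheres with $3$-balls.

Besides $M$, one boundary component $S_v$ remains for each vertex $v$. It has a Heegaard splitting whose surface is a capped neighborhood of the singular level component in the page. The splitting either has genus zero or has genus one with meridians meeting once, so $S_v\cong S^3$. Fill it with a ball $D_v$. The result is a $4$-manifold $X$ with $\partial X=M$, which deformation retracts onto $P$. Let $X_R$ be the disc bundle over the truncated region $R$, including its share of the collar. The boundary orientation of $M$ corresponds to orienting $X_R$ as base times fiber.

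Let $X^*$ be the complement of the interiors of the balls $D_v$. The reflections extend over the part of $X^*$ near the singular graph. They extend linearly over the disc bundles, and corners can be rounded equivariantly. For the sphere bundles, choose a smooth family of invariant metrics on the spheres. Uniformization reduces the structure group to the conformal group, which acts smoothly on the closed $3$-ball, and we fill with the associated ball bundle.

Let $\psi$ be a function of the radius on the disc fibers, equal to $0$ near the center and to $1$ on the collar. Then $\omega_R=d((\psi-1)\alpha)$ is a Thom form on $X_R$. We have $\omega_R^2=2(1-\psi)\,d\psi\wedge\alpha\wedge\eta$, so Lemma~\ref{lem:gleam} gives
\begin{equation}\label{eq:thom}
\int_{X_R}\omega_R^2=\gl(R).
\end{equation}

\begin{lemma}\label{lem:p1}
$\cs(\nabla^V)=\gl-3\sigma(X)$.
\end{lemma}

\begin{proof}
The connection $\alpha$ splits $TX_R$ as $G^*T\C\oplus N$, where $N$ is tangent to the disc fibers. On $T\C$, choose a metric connection for which the frame $(\partial_t,\partial_F)$ is parallel outside a tiny disc about $0$. On $N$, take the connection for which the unit radial vector $\mathbf n$ satisfies $\nabla\mathbf n=2\pi i(1-\psi)\alpha\,\mathbf n$. It is smooth across the zero section and has Euler form $\omega_R$. The Euler form of the first summand is pulled back from a surface, so its square vanishes. Thus the direct sum has $p_1=\omega_R^2$.

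Next we adapt $\nabla^V$ to these connections. Outside the tubes around $\cZ$, it is defined by a parallel frame $(T_1,T_2,T_3)$, where $dt(T_1)>0$, $T_2$ is tangent to the pages with $dF(T_2)>0$, and $T_3$ is a positive multiple of $\partial_x$. Such frames form a convex set. Keeping the frame fixed near the tubes around $\cL$, we deform it so that it has two properties. Over the truncated regions, it consists of the horizontal lifts of $\partial_t,\partial_F$ and the generator of the circle action. Every reflection preserves $T_1,T_2$ and negates $T_3$. This is a deformation through flat connections. In a tube around $B$, both $\nabla^V$ and the direct sum connection are pulled back from the meridian disc, so we may also replace the former by the latter there. By (C2), neither change affects $\cs(\nabla^V)$.

We now have a connection over $M\cup\bigcup_RX_R$ which is invariant under the reflections. Extend it invariantly over $X^*$, and then arbitrarily over the balls $D_v$. The part of $X^*$ outside the $X_R$ divides into pieces, lying over the vertices and over segments of edges, each of which is preserved by a reflection. A reflection preserves the form $p_1$ and reverses orientation, so these pieces contribute zero to $\int p_1$. The integral over $D_v$ is the Chern--Simons invariant of $S_v$, which vanishes by (C1). Hence $\int_Xp_1=\gl$ by \eqref{eq:thom}.
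\end{proof}

The next lemma completes the proof of Proposition~\ref{prop:cs}.

\begin{lemma}\label{lem:form}
The intersection form on $H_2(X;\R)$ is isomorphic to $Q$.
\end{lemma}

\begin{proof}
A chain $\sum z_RR$ is a cycle exactly when $z$ is a flow. So $H_2(X;\R)=H_2(P;\R)$ is the space of flows.

Given a flow $z$, let $\omega_z$ equal $z_R\omega_R$ on $X_R$ and zero on the collar. By the flow condition, $\omega_z$ integrates to zero on the spheres over each edge, so it extends as a closed form over the ball bundles. We choose the extension along an edge to depend linearly on the values of $z$ on the adjacent regions. Averaging as before, we may arrange that $r^*\omega_z=-\omega_{rz}$ for every reflection, where $rz$ is the local flow obtained by permuting the regions. Finally, extend $\omega_z$ as a closed form over each $D_v$. The result vanishes near $M$ and has integral $z_R$ on the fibers of $X_R$, so it is Poincar\'e dual to $z$.

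Along the edges, away from the double vertices, $rz=z$. Thus $\omega_z^2$ is preserved by an orientation-reversing involution there and contributes nothing. Near a double vertex, the same holds for each of the four ball bundles, and $\omega_z$ vanishes on the collar. By \eqref{eq:thom},
\[ z\bullet z=\sum_R\gl(R)z_R^2+\sum_vQ_v(z),\qquad Q_v(z)=\int_{D_v}\omega_z^2.\]
By Stokes' theorem, $Q_v(z)$ depends only on $\omega_z|_{S_v}$. It is therefore a quadratic form in the local flow at $v$, and it satisfies $Q_v(rz)=-Q_v(z)$. If $v$ is not double, then $rz=z$ and $Q_v=0$.

At a double vertex, the local flows have coordinates
\[z_{R_1}+z_{R_2}=z_{R_1'}+z_{R_2'},\qquad \Delta=z_{R_1}-z_{R_2},\qquad \Delta'=z_{R_1'}-z_{R_2'}.\]
The form $Q_v$ is odd under each of $\Delta\mapsto-\Delta$ and $\Delta'\mapsto-\Delta'$, so $Q_v=\kappa\Delta\Delta'$ for some constant $\kappa$. Evaluating on the sum of the local flows $R_1-R_2$ and $R_1'-R_2'$ shows that $2\kappa$ is the linking number of their boundaries in $S_v$.

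This linking number depends only on the map $G$ near the singular fiber and on the orientations. After an orientation-preserving change of coordinates in the target, we may therefore assume that the chosen one-circle quadrant is at the bottom. Then $R_1,R_2$ are on the left and $R_1',R_2'$ are on the right. Now
\[S_v=Y\cup\big([-1,1]\times T^2\big)\cup Y',\]
where $T^2$ is the capped piece of the page, and the middle part is oriented like $M$. The level circles $b$ of $R_1$ and $b'$ of $R_1'$ are meridians of the solid tori $Y$ and $Y'$, respectively.

View the bottom circle as the counterclockwise boundary of its capping disc. The four feet of the two handles alternate around it, and $b$ and $b'$ are isotopic to the two cores closed up by diameters. By our numbering, the diameter of $b'$ is obtained from that of $b$ by a counterclockwise quarter turn. So $b\bullet b'=1$ on $T^2$.

The regions are oriented by $(\partial_t,\partial_F)$. The boundary of $R_1-R_2$ is thus a core of $Y$ which crosses the level $b$ downward, and it is isotopic in $Y$ to $\{-1\}\times b'$. The boundary of $R_1'-R_2'$ is a core of $Y'$ which crosses the level $b'$ upward, and it is isotopic in $Y'$ to $\{1\}\times b$. The latter curve bounds the union of $[-1,1]\times b$ and a meridian disc of $Y$. This disc meets a slightly raised copy of $\{-1\}\times b'$ once, with sign $b\bullet b'=1$. Hence $\kappa=\frac12$, in agreement with Definition~\ref{def:Q}.
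\end{proof}

\begin{thebibliography}{DGS04}

\bibitem[BE12]{BE12} \textsc{K. Baker and J. Etnyre}, Rational linking and contact geometry, in: \textit{Perspectives in Analysis, Geometry, and Topology}, Progr. Math. \textbf{296} (Birkh\"auser, 2012), 19--37.

\bibitem[BGL26]{BGL} \textsc{J. Brand, D. Gay, and J. Licata}, Morse diagrams, Murasugi sums, and the mapping class group, arXiv:2604.00448.

\bibitem[Ch72]{Ch72} \textsc{D. Chillingworth}, Winding numbers on surfaces I, \textit{Math. Ann.} \textbf{196} (1972), 218--249.

\bibitem[Co05]{Co} \textsc{F. Costantino}, Branched shadows and complex structures of 4-manifolds, arXiv:math/0502292.

\bibitem[CT08]{CT08} \textsc{F. Costantino and D. Thurston}, 3-manifolds efficiently bound 4-manifolds, \textit{J. Topol.} \textbf{1} (2008), 703--745.

\bibitem[DGS04]{DGS04} \textsc{F. Ding, H. Geiges, and A. Stipsicz}, Surgery diagrams for contact 3-manifolds, \textit{Turkish J. Math.} \textbf{28} (2004), 41--74.

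\bibitem[DK18]{DK18} \textsc{S. Durst and M. Kegel}, Computing rotation numbers in open books, \textit{J. G\"okova Geom. Topol. GGT} \textbf{12} (2018), 71--92.

\bibitem[DKL18]{DKL} \textsc{S. Durst, M. Kegel, and J. Licata}, Rotation numbers and the Euler class in open books, arXiv:1812.05886.

\bibitem[El89]{El89} \textsc{Y. Eliashberg}, Classification of overtwisted contact structures on 3-manifolds, \textit{Invent. Math.} \textbf{98} (1989), 623--637.

\bibitem[EKO22]{EKO} \textsc{J. Etnyre, M. Kegel, and S. Onaran}, Contact surgery numbers, arXiv:2201.00157.

\bibitem[EO08]{EO08} \textsc{J. Etnyre and B. Ozbagci}, Invariants of contact structures from open books, \textit{Trans. Amer. Math. Soc.} \textbf{360} (2008), 3133--3151.

\bibitem[FG91]{FG91} \textsc{D. Freed and R. Gompf}, Computer calculation of Witten's 3-manifold invariant, \textit{Comm. Math. Phys.} \textbf{141} (1991), 79--117.

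\bibitem[GL18]{GL18} \textsc{D. Gay and J. Licata}, Morse structures on open books, \textit{Trans. Amer. Math. Soc.} \textbf{370} (2018), 3771--3802.

\bibitem[Go98]{Go98} \textsc{R. Gompf}, Handlebody construction of Stein surfaces, \textit{Ann. of Math. (2)} \textbf{148} (1998), 619--693.

\bibitem[IK14]{IK14} \textsc{T. Ito and K. Kawamuro}, Open book foliation, \textit{Geom. Topol.} \textbf{18} (2014), 1581--1634.

\bibitem[KM99]{KM99} \textsc{R. Kirby and P. Melvin}, Canonical framings for 3-manifolds, \textit{Turkish J. Math.} \textbf{23} (1999), 89--115.

\bibitem[Le15]{Le15} \textsc{C. Lescop}, On homotopy invariants of combings of three-manifolds, \textit{Canad. J. Math.} \textbf{67} (2015), 152--183.

\bibitem[Mi65]{Mi65} \textsc{J. Milnor}, \textit{Lectures on the $h$-Cobordism Theorem} (Princeton University Press, 1965).

\bibitem[Sa17]{Sa17} \textsc{O. Saeki}, A Vassiliev type invariant of order one for stable maps of 3-manifolds into surfaces, \textit{RIMS K\^oky\^uroku} \textbf{2049} (2017), 155--172.

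\bibitem[Tu94]{Tu94} \textsc{V. Turaev}, \textit{Quantum Invariants of Knots and 3-Manifolds}, de Gruyter Stud. Math. \textbf{18} (de Gruyter, 1994).

\end{thebibliography}
\end{document}
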